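\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{AN ELEMENTARY CONSTRUCTION OF REAL PLANE CURVES WITH
$\frac{7k^2}{4}-O(k)$ EVEN OVALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brugall\'e proved that the largest number of even ovals of a nonsingular real
plane curve of degree $2k$ is asymptotic to $\frac{7k^2}{4}$, and that the same
holds for odd ovals. We give a short proof, in which the curves are built using
only signs of polynomials on compact sets. It yields at least
$\frac{7k^2}{4}-13k$ ovals of either prescribed parity, for every $k$.
\end{abstract}

\section{Introduction}
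Consider a nonsingular real algebraic curve of degree $2k$ in the projective
plane. Each connected component of its real part bounds a disk in $\R P^2$ and
is called an \textit{oval}. An oval is \textit{even} or \textit{odd} according
to the parity of the number of other ovals which surround it. As usual, $p$
stands for the number of even ovals and $n$ for the number of odd ones.

How large can $p$ and $n$ be? The classical inequalities of Harnack \cite{Har}
and Petrovsky \cite{Pet} read
$$p+n\le 2k^2-3k+2,\qquad -\frac{3k(k-1)}{2}\le p-n\le\frac{3k(k-1)}{2}+1,$$
and together they give
\begin{equation}\label{upper}
\max(p,n)\le\frac{7k^2}{4}-\frac{9k}{4}+\frac32 .
\end{equation}
Ragsdale \cite{Rag} had conjectured in 1906 bounds with leading term
$\frac{3k^2}{2}$. In 1993, Itenberg \cite{It1} reached $\frac{13k^2}{8}$ by
combinatorial patchworking, and Haas \cite{Haa} and Itenberg \cite{It2} later
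increased the coefficient. Finally, Brugall\'e \cite{Bru} constructed curves
with $\frac{7k^2}{4}+O(k^{3/2})$ even ovals, and showed that (\ref{upper}) is
asymptotically sharp for $n$ as well.

His proof has two parts. First, special trigonal curves are obtained from real
rational graphs, that is, from the Riemann existence theorem. Then their charts
are assembled into hexagons, the hexagons are completed to a convex patchwork of
the Newton triangle, and Viro's theorem \cite{Vir} is applied. Renaudineau
\cite{Ren} found another proof of the first part, based on tropical
modifications and on the patchworking of complete intersections.

The purpose of this note is to prove Brugall\'e's theorem without any of these
tools, in the following form.

\begin{thm}\label{main}
For every $k\ge1$, there is a nonsingular real algebraic curve of degree $2k$ in
$\R P^2$ with $p\ge\frac{7k^2}{4}-13k$, and there is one with
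$n\ge\frac{7k^2}{4}-13k$. These two families satisfy respectively
$$\lim_{k\to\infty}\frac{p}{k^2}=\frac74
\qquad\textrm{and}\qquad
\lim_{k\to\infty}\frac{n}{k^2}=\frac74 .$$
\end{thm}
\begin{proof}
Apply Lemma \ref{ovals} to the polynomial $f_k$ of Lemma \ref{stack}. The limits
then follow from (\ref{upper}).
\end{proof}

We keep an essential idea of \cite{Bru}: the reducible trigonal curve $C=0$ of
section \ref{block}, together with the conditions on the roots of its
coefficients, is Brugall\'e's. The substitution $Y=\delta(y+1/y)$ used there is
an algebraic version of his gluing of reflected charts, and Lemma \ref{glue} is
the easiest case of Viro's method. Three observations make the proof short.
\begin{itemize}
\item The conditions on the roots can be met by perturbing products of linear
factors. A few lines thus replace both the rational graphs of \cite{Bru} and the
tropical construction of \cite{Ren}.
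\item The tiling by hexagons can be replaced by an induction from degree $2k-4$
to degree $2k$, which adds one piece as wide as the Newton triangle. Its Newton
polygon is disjoint from the previous one, so there is no edge to match, no gap
to fill and no convex subdivision to find. This is also why the error term
becomes linear in $k$.
\item It is enough to count regions where a polynomial is positive. The nesting
of the ovals is never determined, and a single choice of sign at the end
decides between even and odd ovals.
\end{itemize}

Section \ref{islands} contains two lemmas on regions of positivity. In section
\ref{construct} we carry out the induction, taking for granted a family of
polynomials $B_m$. Section \ref{roots} solves the problem on roots, and section
\ref{block} uses its solution to produce $B_m$. A consequence for real surfaces
is recorded in section \ref{surfaces}.

\section{Islands of real polynomials}\label{islands}
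All polynomials have real coefficients. The \textit{exponents} of $f(x,y)$ are
the pairs $(i,j)$ such that $x^iy^j$ has a nonzero coefficient in $f$. We put
$T=(\R\setminus\{0\})^2$.

\begin{defi}
An island of $f$ is a compact set $K\subset T$ such that $f<0$ on $\partial K$
and $f>0$ at some point of $K$.
\end{defi}

\noindent By compactness, an island of $f$ is also an island of every polynomial
close enough to $f$, the degree being bounded.

\begin{lemma}\label{ovals}
Let $f$ be a polynomial of degree at most $2k$, divisible by $x$, with $N$
disjoint islands. Then there is a nonsingular real curve of degree $2k$ with
$p\ge N$, and there is one with $n\ge N$.
\end{lemma}
\begin{proof}
Choose $\sigma=\pm1$ and put
$$F(x,y,z)=z^{2k}f(x/z,y/z)+\sigma\eta\,(x^2+y^2+z^2)^k .$$
For small $\eta>0$, the given islands are islands of $F(x,y,1)$, and $F$ has the
sign $\sigma$ on the whole projective line $\{x=0\}$. Both properties are open
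and nonsingular forms are dense, so after a further perturbation we may assume
that $F$ is nonsingular.

The line $\{x=0\}$ misses the curve and is not contained in a disk, so it lies
outside all the ovals. Each island contains a connected component of
$\{F>0\}\subset\R P^2$. This component does not contain the line, hence it is
bounded from the outside by an oval. We get $N$ distinct ovals in this way. The
sign of $F$ is $\sigma$ outside all the ovals and changes across each of them.
Therefore these $N$ ovals are even if $\sigma=-1$ and odd if $\sigma=1$.
\end{proof}

\begin{lemma}\label{glue}
Let $f$ and $g$ have $N$ and $N'$ disjoint islands respectively. Suppose that,
for some integers $m$ and $s$, the exponents of $f$ satisfy $i+mj<s$ and those
of $g$ satisfy $i+mj>s$. Then for small $t>0$ the polynomial
$$h_t(x,y)=f(x,y)+t^{-s}g(tx,t^my)$$
has $N+N'$ disjoint islands.
\end{lemma}
\begin{proof}
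As $t\to0$, we have $h_t\to f$ and $t^sh_t(x/t,y/t^m)\to g$. So for small $t$
the $N$ islands of $f$ are islands of $h_t$, and so are the images of the $N'$
islands of $g$ under $(x,y)\mapsto(x/t,y/t^m)$. On these images $|x|$ tends
uniformly to infinity, so the two families are disjoint for small $t$.
\end{proof}

\section{Construction of polynomials with many islands}\label{construct}
The induction rests on the next statement, whose proof is postponed to section
\ref{block}.

\begin{prop}\label{Bm}
For every $m\ge1$, there is a polynomial $B_m$ with $7m-5$ disjoint islands
whose exponents satisfy
\begin{equation}\label{trap}
0\le j\le6,\qquad 1\le i\le1+m\min(j,\,2,\,6-j).
\end{equation}
\end{prop}

\noindent These inequalities describe the trapezoid with vertices $(1,0)$,
$(2m+1,2)$, $(2m+1,4)$ and $(1,6)$. We pile up such trapezoids, pointing
alternately to the right and to the left. They interlock, so each one raises the
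degree by only $4$.

\begin{lemma}\label{stack}
For every $k\ge1$, there is a polynomial $f_k$ with at least
$\frac{7k^2}{4}-13k$ disjoint islands whose exponents satisfy
\begin{equation}\label{inv}
1\le i\le1+(k-4)j,\qquad i+j\le2k-1 .
\end{equation}
\end{lemma}
\begin{proof}
For $k\le4$ the bound is negative and we take $f_k=0$. Let $k\ge5$, put $m=k-4$,
and define
$$g(x,y)=x^{2m+4}y^4f_{k-2}(1/x,\,y/x).$$
The map $(x,y)\mapsto(1/x,y/x)$ is a homeomorphism of $T$, and $x^{2m+4}y^4>0$
on $T$. Hence $g$ has as many disjoint islands as $f_{k-2}$.

The exponents of $g$ are the pairs $(i,j)=(2m+4-i'-j',\,j'+4)$, where $(i',j')$
is an exponent of $f_{k-2}$. By induction, $1\le i'\le1+(m-2)j'$ and
$i'+j'\le2m+3$. It follows that
$$1\le i\le2m+3\le1+mj,\qquad i+j=2k-i'\le2k-1,$$
so $g$ is a polynomial satisfying (\ref{inv}). Moreover,
$$i+mj=6m+4-i'+(m-1)j'\ge6m+3 .$$
On the other hand, by (\ref{trap}), the exponents of $B_m$ satisfy
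$$1\le i\le1+mj,\qquad i+j\le2m+7=2k-1,\qquad i+mj\le6m+1 .$$
Lemma \ref{glue}, applied to $B_m$ and $g$ with $s=6m+2$, thus gives a
polynomial $f_k$ which satisfies (\ref{inv}) and has at least
$$(7m-5)+\frac{7(k-2)^2}{4}-13(k-2)=\frac{7k^2}{4}-13k$$
disjoint islands.
\end{proof}

\section{Polynomials in one variable with separated roots}\label{roots}
The following lemma takes the place of the one which is derived from real
rational graphs in \cite[section 5]{Bru}.

\begin{lemma}\label{abc}
For every $m\ge1$, there are polynomials $a(x)$, $b(x)$ and $c(x)$ of degree $m$
such that
\begin{itemize}
\item $b$ has $m$ distinct positive roots,
\item $a$ has $m$ distinct negative roots, and $r=a+bc$ has $2m$ distinct
negative roots,
\item $a(x)>0$ and $r(x)>0$ for $x\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a=\prod_{l=1}^m(x+l)$ and $b_0=\prod_{l=1}^m(x-l)$. Fix $\lambda>0$ so
small that $a+\lambda b_0$ still has $m$ distinct negative roots, and put
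$$r=(a+\lambda b_0)\prod_{l=1}^m(1+l\tau x).$$
For small $\tau>0$, this polynomial has $2m$ distinct negative roots. Since
$r-a\to\lambda b_0$ as $\tau\to0$, we may also assume that $r-a$ alternates in
sign at $\frac12,\frac32,\ldots,m+\frac12$. It then has $m$ distinct positive
roots. Let $b$ be the monic polynomial of degree $m$ with these roots, and let
$c=(r-a)/b$. The last condition holds because $a$ and $r$ have positive leading
coefficients and only negative roots.
\end{proof}

\section{Construction of the polynomials $B_m$}\label{block}
Take $a$, $b$, $c$ and $r$ as in Lemma \ref{abc}. In the plane with coordinates
$(x,Y)$, put
$$Q=Y(Y-b(x)),\qquad A=a(x)+c(x)Y,\qquad W=xQ\,(Q+\eps A).$$
The curve $Q=0$ is the union of the graphs $Y=0$ and $Y=b(x)$. On these graphs,
$A$ is equal to $a(x)$ and to $r(x)$ respectively.

\begin{lemma}\label{regions}
For small $\eps>0$, the set $\{W>0\}\subset\R^2$ has $4m-3$ distinct bounded
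connected components whose closures miss the axis $\{x=0\}$. For at least $3m-2$
of them, the closure also misses the axis $\{Y=0\}$.
\end{lemma}
\begin{proof}
If $K$ is compact, $W\le0$ on $\partial K$ and $W>0$ at some point of $K$, then
the interior of $K$ contains a component of $\{W>0\}$. We exhibit $4m-3$ such
sets with disjoint interiors.

\medskip
\noindent\textit{The half plane $x<0$.} Let $\gamma$ be either the zero
polynomial or $b$, and write $Q=(Y-\gamma)L$. Let $u<v<0$ be consecutive roots
of $A(x,\gamma(x))$, and put
$$K=\left\{u\le x\le v,\ \ |Y-\gamma(x)|\le\tfrac12|b(x)|\right\}.$$
On $K$ we have $|L|\ge\frac12|b|>0$. On the top and bottom sides of $K$ we have
$xQ^2<0$, hence $W<0$ for small $\eps$. On the two vertical sides we have
$A=c\,(Y-\gamma)$, hence
$$W=x\,(Y-\gamma)^2L\,(L+\eps c)\le0$$
for small $\eps$. Finally, at a point $(x,\gamma(x))$ with $u<x<v$ we have $W=0$
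and $\partial W/\partial Y=\eps xLA\ne0$, so $W$ takes positive values in $K$.

The choice $\gamma=0$ gives $m-1$ sets. The choice $\gamma=b$ gives $2m-1$ sets,
and these miss $\{Y=0\}$. The interiors of all these sets are disjoint.

\medskip
\noindent\textit{The half plane $x>0$.} Let $0<u<v$ be consecutive roots of $b$,
and let $\Lambda=\{u\le x\le v,\ Q\le0\}$ be the compact lens between the two
graphs. The function $A$ is affine in $Y$ and is positive on both graphs over
$[u,v]$, so $A>0$ on $\Lambda$. Put
$$K=\Lambda\cap\{Q+\eps A\le0\}.$$
Then $Q<0$ on $K$, so $K$ lies in the interior of $\Lambda$ and misses
$\{Y=0\}$. In particular $Q+\eps A$ vanishes on $\partial K$, and so does $W$.
Any fixed point of $\Lambda$ where $Q<0$ belongs to $K$ and satisfies $W>0$ once
$\eps$ is small. This gives the remaining $m-1$ sets.
\end{proof}

It remains to double the components which stay away from $\{Y=0\}$.

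\begin{proof}[Proof of Proposition \ref{Bm}]
Fix $\eps$ as in Lemma \ref{regions}. We have $W=xYC$, where
$$C=(Y-b)(Q+\eps A)=Y^3+(\eps c-2b)Y^2+(b^2-\eps bc+\eps a)Y-\eps ab .$$
For $\delta>0$, define $\pi:T\to\R^2$ by $\pi(x,y)=(x,\delta(y+1/y))$, and put
$$P(x,y)=xy^3\,C(\pi(x,y))=\frac{y^4}{\delta(1+y^2)}\,W(\pi(x,y)).$$
The coefficients of $Y^3$, $Y^2$, $Y$ and $1$ in $C$ have degrees at most $0$,
$m$, $2m$ and $2m$. Moreover, $y^3(y+1/y)^l$ involves only the powers $y^j$ with
$|j-3|\le l$. So the first expression shows that $P$ is a polynomial satisfying
(\ref{trap}). The second one shows that $P$ has the same sign as $W\circ\pi$
on $T$.

Let $U$ be one of the $4m-3$ components of Lemma \ref{regions}. The open set
$\pi^{-1}(U)$ has compact closure in $T$. The polynomial $P$ is positive on this
set and vanishes on its boundary. For small $\delta$, the set $U$ contains a
point with $|Y|>2\delta$, so $\pi^{-1}(U)$ is not empty.

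If $\overline U$ misses $\{Y=0\}$, then for small $\delta$ we have $|Y|>2\delta$
on all of $\overline U$. In this case $\pi^{-1}(\overline U)$ misses
$\{|y|=1\}$, and $\pi^{-1}(U)$ splits into two nonempty open parts, lying in
$\{|y|<1\}$ and $\{|y|>1\}$ and exchanged by $y\mapsto1/y$.

Fixing a small $\delta$, we thus obtain $(4m-3)+(3m-2)=7m-5$ disjoint nonempty
open sets $V$, with compact closures in $T$, such that $P>0$ on $V$ and $P=0$ on
$\partial V$. Choose $\eta>0$ so small that
$$B_m=P-2\eta x^2y^2$$
is positive at some point of each $V$. The compact set
$K=\overline V\cap\{P\ge\eta x^2y^2\}$ contains this point and is contained in
$V$. On $\partial K$ we therefore have $P=\eta x^2y^2$, and so $B_m<0$. These
sets $K$ are $7m-5$ disjoint islands of $B_m$. Since $(2,2)$ satisfies
(\ref{trap}), so do all the exponents of $B_m$.
\end{proof}

\section{Application to real double planes}\label{surfaces}
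As in \cite[section 6]{Bru}, where the leading terms below were obtained, the
theorem gives surfaces with large Betti numbers $\beta_i$. We take coefficients
in $\mathbb Z/2\mathbb Z$.

\begin{cor}
For every $k\ge1$, there is a nonsingular real form $F(x,y,z)$ of degree $2k$
such that the real parts $S_\pm$ of the double planes $w^2=\pm F$ satisfy
$$\beta_0(S_+)\ge\frac{7k^2}{4}-13k
\qquad\textrm{and}\qquad
\beta_1(S_-)\ge\frac{7k^2}{2}-26k .$$
\end{cor}
\begin{proof}
Let $F$ define the first curve of Theorem \ref{main}, with $F<0$ outside the
ovals. The surface $S_+$ projects onto $\{F\ge0\}$, which has $p$ components.
The surface $S_-$ projects onto $\{F\le0\}$, which has $n+1$ components and
Euler characteristic $1-p+n$. This projection is two-to-one except over the
ovals. Hence
$$\beta_1(S_-)=2\beta_0(S_-)-\chi(S_-)\ge2(n+1)-2(1-p+n)=2p,$$
and both inequalities follow.
\end{proof}

\end{document}
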